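# Truncated Hoffman bounds: dual norms beyond the theta function, and the optimal eigenvalue bound for the chromatic number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benedetto Proença, de Carli Silva and Coutinho attach to each weighted adjacency matrix a dual pair of norms bounding the stability and fractional chromatic numbers. The optimum over all matrices is the Lovász theta function. We construct norms that are at least as strong for every matrix, contain the inertia bound, and beat the weighted theta function on every imperfect graph. At unit weights we obtain an explicit eigenvalue bound that implies Hoffman's sum bound and all the energy bounds of Elphick, Tang and Zhang. We then characterize the nonzero spectra of weighted $k$-colourable graphs. This determines the best possible lower bound on the chromatic number in terms of those eigenvalues. Our explicit bound is always within a factor of 2 of it, and this factor is sharp.

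## 1. Previous results

Let $G=(V,E)$ be a graph on $n$ vertices. A *weighted adjacency matrix* of $G$ is a Hermitian matrix $A$ with $A_{ij}=0$ unless $ij\in E$. If $A\neq0$, its positive eigenvalues are $\lambda_1\ge\dots\ge\lambda_p$ and its negative eigenvalues are $-\mu_1\le\dots\le-\mu_q$. Both lists are continued by zeros when needed.

We write $z_+=\max(z,0)$ and apply real functions to Hermitian matrices spectrally. The numbers of positive and nonnegative eigenvalues of $C$ are $n_+(C)$ and $n_{\ge0}(C)$. The Frobenius norm is $\|\cdot\|$. A *gauge* is a nonnegative, positively homogeneous, convex function $\kappa$ on $\mathbb R_+^V$. Its dual is $\kappa^\circ(z)=\sup\{w^Tz:w\ge0,\ \kappa(w)\le1\}$.

**Dual Hoffman bounds.** Put $\tilde A=A/\mu_1$, with $\tilde A=0$ if $A=0$. Benedetto Proença, de Carli Silva and Coutinho [1] study
$$H_A(w)=\lambda_{\max}\big(\operatorname{Diag}(w)^{1/2}(I+\tilde A)\operatorname{Diag}(w)^{1/2}\big),$$
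$$\mathcal U_A=\{x\ge0:H_A(x)\le1\},\qquad \Upsilon_A(w)=\max_{x\in\mathcal U_A}w^Tx .$$
They prove that $H_A$ and $\Upsilon_A$ are mutually dual positive definite monotone gauges, and that
$$\alpha(G,w)\le\Upsilon_A(w),\qquad H_A(w)\le\chi_f(G,w),\qquad \min_A\Upsilon_A(w)=\vartheta(G,w).$$
They take $A$ real. The definitions and the duality carry over verbatim to Hermitian $A$.

**Hoffman's sum bound.** Hoffman [2] showed that $\lambda_1\le\mu_1+\dots+\mu_{\chi-1}$. De Carli Silva, Coutinho and Grandsire [3] replaced $\chi$ by $\lceil\chi_f\rceil$. Coutinho and Higino [4] recently proved that the optimum of this bound over real $A$ is exactly $\lceil\vartheta(\overline G)\rceil$. Thus it also stops at theta.

**Energy bounds.** Let $E_\gamma^+=\sum_{i\le p}\lambda_i^\gamma$ and $E^-_\gamma=\sum_{j\le q}\mu_j^\gamma$. Elphick, Tang and Zhang [5] proved that for $\gamma\ge0$, $\gamma\neq1$,
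$$\chi_f(G)\ \ge\ \xi_f(G)\ \ge\ 1+\max\{E_\gamma^+/E_\gamma^-,\ E_\gamma^-/E_\gamma^+\}^{1/|\gamma-1|}.\tag{1}$$
The projective rank $\xi_f(G)$ is the infimum of $d/m$ over assignments of rank-$m$ orthogonal projections $P_i$ on $\mathbb C^d$ to the vertices, with $P_iP_j=0$ on edges. Inequality (1) contains Hoffman's ratio bound, the bounds of Ando–Lin [6] and Guo–Spiro [7], and the inertial bound of Elphick–Wocjan [8]. Further eigenvalue bounds for $\chi$ are due to Haemers [9].

**The inertia bound.** Cvetković's bound is $\alpha(G)\le n_{\ge0}(G):=\min_An_{\ge0}(A)$. It is incomparable with $\vartheta$:

* Kwan and Wigderson [10] give $N$-vertex graphs, for arbitrarily large $N$, with $n_{\ge0}=\Omega(N)$ and $\vartheta=O(N^{3/4})$.
* Tang, Zhang and Elphick [11] give, for each $k\ge2$, a graph with $n_{\ge0}\le k^3+1$ and $\vartheta\ge2^k$.

## 2. New results

For $x\in\mathbb R^V_+$ and $t\in\mathbb R$, put $B_t(x)=\operatorname{Diag}(x)^{1/2}(I+tA)\operatorname{Diag}(x)^{1/2}$. The body $\mathcal U_A$ uses one value of $t$, for which $B_t(x)\succeq0$, and forbids eigenvalues above 1. We use every $t$, and let the negative eigenvalues pay for the excess above 1:
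$$\mathcal K_A=\big\{x\in\mathbb R_+^V:\ \operatorname{tr}(B_t(x)-I)_+\le\operatorname{tr}(-B_t(x))_+\ \text{ for all }t\in\mathbb R\big\}.$$
Define
$$\Psi_A(w)=\max_{x\in\mathcal K_A}w^Tx,\qquad \Gamma_A(w)=\inf\{k>0:w/k\in\mathcal K_A\},\qquad \psi(G,w)=\inf_A\Psi_A(w).$$

**Theorem 1 (stronger norms).**

(a) The set $\mathcal K_A$ is compact and convex, and $\operatorname{STAB}(G)\subseteq\mathcal K_A\subseteq\mathcal U_A$. The function $\Psi_A$ is a positive definite monotone gauge. For all $w\ge0$,
$$\alpha(G,w)\le\Psi_A(w)\le\Upsilon_A(w),\qquad H_A(w)\le\Psi_A^\circ(w)\le\Gamma_A(w)\le\chi_f(G,w).$$

(b) $\Psi_A(\mathbf 1)\le n_{\ge0}(A)$.

(c) $\psi(G,w)\le\vartheta(G,w)$. Equality holds for all $w\ge0$ if and only if $G$ is perfect.

(d) For each $k\geq 2$ there is a graph with $\psi(G,\mathbf 1)\le k^3+1$ and $\vartheta(G)\ge2^k$. For arbitrarily large $N$ there is a graph with $\psi(G,\mathbf 1)=O(N^{3/4}\log^3N)$ and $\min\{\vartheta(G),n_{\ge0}(G)\}=\Omega(N)$.

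At unit weights $\Gamma_A$ has a closed form. Let $A\ne0$ and $\sigma=\sum\lambda_i=\sum\mu_j$. For $c\in[0,\sigma]$, cut the same amount $c$ from the top of both lists. That is, define $u(c)\in[0,\lambda_1]$ and $v(c)\in[0,\mu_1]$ by
$$\sum_i(\lambda_i-u(c))_+=c=\sum_j(\mu_j-v(c))_+ .$$
The *truncated Hoffman ratio* is
$$\rho(A)=\max_{0\le c<\sigma}\max\Big\{\frac{u(c)}{v(c)},\frac{v(c)}{u(c)}\Big\}.$$
At $c=0$ the ratio $u/v$ is Hoffman's $\lambda_1/\mu_1$. Near $c=\sigma$ it is the inertia ratio $q/p$. Since $u$ and $v$ are piecewise linear, at most $p+q$ values of $c$ need to be tested.

**Theorem 2 (explicit bound).** Let $A\ne0$.

(a) $\Gamma_A(\mathbf 1)=1+\rho(A)\le\xi_f(G)\le\chi_f(G)$.

(b) The number $1+\rho(A)$ is at least the right side of (1) for every $\gamma$. Also $\lambda_1\le\mu_1+\dots+\mu_{\lceil\rho(A)\rceil}$.

(c) There are ordinary adjacency matrices for which $\rho(A)$ is arbitrarily large, while Hoffman's sum bound and all the bounds (1) are below 3.

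(d) If every power of $A$ has constant diagonal, as for distance-regular graphs, then $\alpha(G)\le\Psi_A(\mathbf 1)=n/(1+\rho(A))$.

Let $\chi_{\rm sp}(A)$ be the least chromatic number of a graph that has a weighted adjacency matrix with the same nonzero eigenvalues as $A$, counted with multiplicity. By definition, this is the **best possible** lower bound on $\chi$ that holds for all weighted adjacency matrices and depends only on their nonzero eigenvalues.

**Theorem 3 (the optimal bound).** Let $A\neq0$.

(a) $\chi_{\rm sp}(A)=1+r$, where $r$ is the least integer for which there are $p\times q$ matrices $X_1,\dots,X_r$ with
$$\sum_jX_jX_j^*=\operatorname{Diag}(\lambda),\qquad \sum_jX_j^*X_j=\operatorname{Diag}(\mu).\tag{2}$$
The minimum defining $\chi_{\rm sp}$ is attained by a real symmetric matrix. For rational eigenvalues it is computable in polynomial time.

(b) We have
$$1+\rho(A)\ \le\ \chi_{\rm sp}(A)\ \le\ 1+\lceil2\rho(A)\rceil\ <\ 2\,\Gamma_A(\mathbf 1).$$

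(c) The last factor 2 cannot be reduced, even if $\Gamma_A(\mathbf 1)$ is replaced by $\chi_f(G)$ itself.

Hence no bound of this kind, for $\chi$, $\chi_f$ or $\xi_f$, can double the bound of Theorem 2. By Theorem 2(c), the sum bound and the energy bounds fall short of $\chi_{\rm sp}$ by unbounded factors.

The optimality statement does not cover bounds that also use eigenvectors, the nullity, or $0/1$ entries. We also do not claim a semidefinite representation of $\mathcal K_A$.

## 3. Proof of Theorem 1

Let $\operatorname{clip}(z)=\min(1,z_+)$. For Hermitian $C$ and $X\succeq0$, put
$$\phi_C(X)=\operatorname{tr}\operatorname{clip}(X^{1/2}CX^{1/2}).$$

**Lemma 4.** For all $Y\succeq0$,
$$\phi_C(X)\le\operatorname{tr}(XY)+n_+(C-Y).$$
If $X\succ0$, equality holds for some $Y\succeq0$. Consequently $\phi_C$ is concave on the positive semidefinite cone.

*Proof.* Let $B=X^{1/2}CX^{1/2}$ and $m=n_+(C-Y)$. The matrix $B-X^{1/2}YX^{1/2}$ has at most $m$ positive eigenvalues. By Weyl's inequality, the $(j+m)$-th largest eigenvalue of $B$ is at most the $j$-th largest eigenvalue of $X^{1/2}YX^{1/2}\succeq0$. So the first $m$ eigenvalues of $B$ contribute at most $m$ to $\phi_C(X)$, and the others contribute at most $\operatorname{tr}(XY)$.

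Suppose $X\succ0$. Let $B'$ be the part of the spectral decomposition of $B$ with eigenvalues in $(0,1]$, and take $Y=X^{-1/2}B'X^{-1/2}$. Then $\operatorname{tr}(XY)=\operatorname{tr}B'$, and $n_+(C-Y)=n_+(B-B')$ counts the eigenvalues of $B$ above 1. This gives equality.

Thus on positive definite matrices $\phi_C$ is a minimum of affine functions, and so is concave. Continuity extends this to the closed cone. ∎

We have $\operatorname{clip}(z)=z-(z-1)_++(-z)_+$ and $\operatorname{tr}B_t(x)=\mathbf 1^Tx$. Therefore
$$x\in\mathcal K_A\iff\phi_{I+tA}(\operatorname{Diag}x)\ge\mathbf 1^Tx\quad\text{for all }t.\tag{3}$$
Taking $Y=I-W$ in Lemma 4 gives
$$\sum_iW_{ii}x_i\le n_+(W+tA)\qquad\text{for all }x\in\mathcal K_A,\ W\preceq I,\ t\in\mathbb R.\tag{4}$$

**(a)** By (3) and Lemma 4, $\mathcal K_A$ is closed and convex. If $S$ is stable, then $B_t(\mathbf 1_S)=\operatorname{Diag}(\mathbf 1_S)$ for all $t$, so $\mathbf 1_S\in\mathcal K_A$.

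If $tA=\tilde A$, then $B_t(x)\succeq0$, and the defining inequality says $B_t(x)\preceq I$. Hence $\mathcal K_A\subseteq\mathcal U_A$, and $\mathcal K_A$ is compact.

The support function of a compact subset of $\mathbb R^V_+$ containing the coordinate vectors is a positive definite monotone gauge. The two inclusions give $\alpha\le\Psi_A\le\Upsilon_A$. Duality reverses inequalities, so $H_A=\Upsilon_A^\circ\le\Psi_A^\circ$.

If $z/k\in\mathcal K_A$, then $w^Tz\le k\Psi_A(w)$ for all $w\ge0$. This gives $\Psi_A^\circ\le\Gamma_A$. Finally, $\chi_f(G,\cdot)$ is the Minkowski functional of $\operatorname{STAB}(G)$, so $\Gamma_A\le\chi_f$.

**(b)** Apply (4) with $W=I$ and $t$ large.

**(c)** The inequality follows from (a) and [1]. If $G$ is perfect, then $\alpha(G,w)=\vartheta(G,w)$ for all $w\ge0$ [13], so equality holds.

Otherwise, by the strong perfect graph theorem [14], some $U\subseteq V$ induces $C_m$ or $\overline{C_m}$ with $m\ge5$ odd. We apply (4) with $W=\operatorname{Diag}(\mathbf 1_U)$ and $A$ supported on $U$. The theta values below are from [12].

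* The adjacency matrix of $C_m$ is nonsingular. So it or its negative has at most $(m-1)/2$ nonnegative eigenvalues. Taking $t$ large gives
$$\psi(G,\mathbf 1_U)\le\frac{m-1}2<\frac{m\cos(\pi/m)}{1+\cos(\pi/m)}=\vartheta(C_m).$$

* For $\overline{C_m}$, let $\theta=2\pi/m$ and $C_{ij}=(\cos((i-j)\theta)-\cos\theta)/(1-\cos\theta)$. Then $A=C-I$ is a weighted adjacency matrix of $\overline{C_m}$. The matrix $(\cos((i-j)\theta))_{ij}$ has rank two and $\cos\theta>0$, so $n_+(C)\le2$. Taking $t=1$ gives
$$\psi(G,\mathbf 1_U)\le2<1+\frac1{\cos(\pi/m)}=\vartheta(\overline{C_m}).$$

**(d)** The first statement follows from (b) and [11].

For the second, let $G_1$ be the $N$-vertex graph from [10], and let $G_2$ be the graph from [11] with $k=\lceil\log_2N\rceil$. Let $G$ be their disjoint union. Both $\vartheta$ and $n_{\ge0}$ are monotone under taking induced subgraphs, so both are $\Omega(N)$ on $G$.

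Put $\vartheta_1=\vartheta(G_1)$, and let $J$ be the all-ones matrix. Lovász's eigenvalue formula [12] gives a weighted adjacency matrix $A_1$ of $G_1$ with $W_1:=J/\vartheta_1-A_1\preceq I$. Choose a weighted adjacency matrix $A_2$ of $G_2$, scaled so that $n_+(I+A_2)\le k^3+1$. Apply (4) with $A=A_1\oplus A_2$, $W=W_1\oplus I$ and $t=1$. Every $W_{ii}$ is at least $1/\vartheta_1$, so $\Psi_A(\mathbf 1)\le\vartheta_1(k^3+2)$. ∎

## 4. Proof of Theorem 2

**(a)** The condition $\mathbf 1/k\in\mathcal K_A$ reads
$$\operatorname{tr}(tA-(k-1)I)_+\le\operatorname{tr}(-tA-I)_+\quad\text{for all }t.$$
The case $t=0$ says that $K:=k-1\ge0$. The cases $t=\pm1/z$ with $z>0$ then say
$$\sum_i(\lambda_i-Kz)_+\le\sum_j(\mu_j-z)_+,\qquad \sum_j(\mu_j-Kz)_+\le\sum_i(\lambda_i-z)_+ .\tag{5}$$
At $z=v(c)$, the first inequality is equivalent to $u(c)\le Kv(c)$. For $z>\mu_1$ it follows from the case $z=\mu_1$. The second inequality is symmetric. Hence (5) holds for all $z>0$ exactly when $K\ge\rho(A)$, and $\Gamma_A(\mathbf 1)=1+\rho(A)$.

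For the projective rank we use the random projection of [5]. Take rank-$m$ projections $P_i$ on $\mathbb C^d$ as in the definition of $\xi_f$. Let $Q=\bigoplus_iU^*P_iU$, where $U$ is a Haar-random unitary. Then $Q$ is an orthogonal projection with
$$Q(A\otimes I_d)Q=0,\qquad \mathbb EQ=\tfrac mdI.$$
Put $C=(I+tA)\otimes I_d$. Since $QCQ=Q$, concavity gives
$$d\,\phi_{I+tA}\big(\tfrac mdI\big)=\phi_C(\mathbb EQ)\ge\mathbb E\,\phi_C(Q)=nm .$$
By (3), $(m/d)\mathbf 1\in\mathcal K_A$. So $\Gamma_A(\mathbf 1)\le d/m$.

**(b)** Take $K=\rho(A)$ in (5). For $\gamma>1$, multiply by $z^{\gamma-2}$ and integrate, using
$$\int_0^\infty(a-Kz)_+\,z^{\gamma-2}\,dz=\frac{K^{1-\gamma}a^\gamma}{\gamma(\gamma-1)}.$$
This gives $E_\gamma^\pm\le K^{\gamma-1}E_\gamma^\mp$.

For $0<\gamma<1$, subtract both sides of (5) from $\sigma$. We get $\sum_j\min(\mu_j,z)\le\sum_i\min(\lambda_i,Kz)$ and the symmetric inequality. Now use
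$$\int_0^\infty\min(a,Kz)\,z^{\gamma-2}\,dz=\frac{K^{1-\gamma}a^\gamma}{\gamma(1-\gamma)}.$$
This gives $E_\gamma^\pm\le K^{1-\gamma}E_\gamma^\mp$. The case $\gamma=0$ follows by continuity.

Let $m=\lceil K\rceil$. The sum bound is trivial if $m>q$. Otherwise, (5) at $z=\mu_m$ gives $\lambda_1-m\mu_m\le\sum_{j\le m}(\mu_j-\mu_m)$, as required.

**(c)** Let $m\ge3$ and $T=m^2$. Take the disjoint union of $K_m$, $K_{T,T}$ and $T$ single edges. Writing multiplicities in brackets,
$$\lambda=(T,\ m-1,\ 1^{[T]}),\qquad\mu=(T,\ 1^{[T+m-1]}).$$
At $c=T-1$ we have $u=m/2$ and $v=1$, so $\rho\ge m/2$. Since $\lambda_1=\mu_1$, Hoffman's sum bound is 2. By the mean value theorem,
$$\Big|\log\frac{E_\gamma^+}{E_\gamma^-}\Big|\le\frac{|(m-1)^\gamma-(m-1)|}{T^\gamma+T}\le|\gamma-1|\Big(\frac mT\Big)^{\max(\gamma,1)}\log m\le|\gamma-1|\frac{\log m}m .$$
So every bound (1) is at most $1+m^{1/m}<3$.

**(d)** Let $0\ne x\in\mathcal K_A$, $\bar x=\mathbf 1^Tx/n$ and $C=I+tA$. The matrix $Y$ constructed in Lemma 4 for $X=\bar xI$ is a polynomial in $A$, so it has constant diagonal. Therefore
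$$n\bar x\le\phi_C(\operatorname{Diag}x)\le\bar x\operatorname{tr}Y+n_+(C-Y)=\phi_C(\bar xI).$$
By (3), $\bar x\mathbf 1\in\mathcal K_A$. So the maximum defining $\Psi_A(\mathbf 1)$ is attained at a multiple of $\mathbf 1$, and (a) gives its value. ∎

## 5. Proof of Theorem 3(a)

Scale so that $\sigma=1$. Put $\Lambda=\operatorname{Diag}(\lambda)$ and $M=\operatorname{Diag}(\mu)$. Let $F_s$ be the span of the first $s$ coordinate vectors, in $\mathbb C^p$ or $\mathbb C^q$ as appropriate. For subspaces $L\subseteq\mathbb C^p$ and $R\subseteq\mathbb C^q$, define
$$\lambda(L)=\sum_{s=1}^p(\lambda_s-\lambda_{s+1})\dim(L\cap F_s),\qquad \mu(R)=\sum_{t=1}^q(\mu_t-\mu_{t+1})\dim(R\cap F_t).$$
Write $P_L$ for the orthogonal projection onto $L$. Since $\operatorname{tr}(P_LP_{F_s})\ge\dim(L\cap F_s)$,
$$\lambda(L)\le\operatorname{tr}(P_L\Lambda),\qquad\mu(R)\le\operatorname{tr}(P_RM).\tag{6}$$

Call $(L,R)$ a *null pair* of a tuple $(X_j)$ of $p\times q$ matrices if $P_LX_jP_R=0$ for all $j$. Call the tuple *admissible* if every null pair satisfies $\lambda(L)+\mu(R)\le1$.

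**Proposition 5.** For $r\ge1$ the following are equivalent.

1. Some $(r+1)$-colourable graph has a weighted adjacency matrix with nonzero eigenvalues $\lambda,-\mu$.
2. The equations (2) have a solution $X_1,\dots,X_r$.
3. There is an admissible $r$-tuple.

If they hold, the matrix in statement 1 can be taken real.

Admissibility is Franks's rank-nondecreasing condition from operator scaling. The equivalence 2 ⇔ 3 and Lemma 6 are essentially in [15], and Lemma 7 is a standard argument of Kempf–Ness type [18]. We include short proofs. The new part is the equivalence with statement 1.

Let $\mathcal T_p$ be the group of real lower triangular $p\times p$ matrices with positive diagonal. Define a homomorphism $\ell:\mathcal T_p\times\mathcal T_q\to\mathbb R$ by
$$\ell(g,h)=2\sum_i\lambda_i\log g_{ii}+2\sum_i\mu_i\log h_{ii}.$$

**Lemma 6.** If $(X_j)$ is admissible, then $\log\sum_j\|gX_jh^T\|^2-\ell(g,h)$ is bounded below on $\mathcal T_p\times\mathcal T_q$.

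*Proof.* The zero tuple is not admissible, so the expression is finite. Suppose it tends to $-\infty$ along a sequence. Write
$$g^Tg=\sum_ae^{\xi_a}y_ay_a^T,\qquad h^Th=\sum_be^{\zeta_b}z_bz_b^T,$$
with $\xi$ and $\zeta$ nonincreasing. Pass to a subsequence along which the orthonormal bases converge, to $(\hat y_a)$ and $(\hat z_b)$. Put $L_a=\operatorname{span}(\hat y_1,\dots,\hat y_a)$ and $R_b=\operatorname{span}(\hat z_1,\dots,\hat z_b)$.

Let $\mathcal E$ be the set of $(a,b)$ with $\hat y_a^TX_j\hat z_b\ne0$ for some $j$, and let $\omega=\max_{(a,b)\in\mathcal E}(\xi_a+\zeta_b)$. Along the subsequence,
$$\log\sum_j\|gX_jh^T\|^2=\log\sum_{a,b,j}e^{\xi_a+\zeta_b}|y_a^TX_jz_b|^2\ge\omega-O(1).\tag{7}$$

Fix $s$. The projections of $\hat y_{a+1},\dots,\hat y_p$ onto $F_s$ span the orthogonal complement of $L_a\cap F_s$ in $F_s$. Choose a basis of $F_s$ greedily from the projections of $\hat y_p,\hat y_{p-1},\dots,\hat y_1$, in that order. Its index set $S_s$ satisfies
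$$|S_s\cap\{1,\dots,a\}|=\dim(L_a\cap F_s)\quad\text{for all }a.$$

The leading $s\times s$ minor of $(g^Tg)^{-1}=g^{-1}g^{-T}$ equals $\prod_{i\le s}g_{ii}^{-2}$. By Cauchy–Binet, it is eventually at least a positive constant times $\exp(-\sum_{a\in S_s}\xi_a)$. Take logarithms, multiply by $\lambda_s-\lambda_{s+1}$, and sum over $s$. Doing the same for $h$ gives
$$\ell(g,h)\le\sum_a\pi_a\xi_a+\sum_b\pi'_b\zeta_b+O(1).$$
Here $\pi$ and $\pi'$ are the probability vectors with partial sums $\lambda(L_a)$ and $\mu(R_b)$.

For $c\in(0,1)$, let $a$ be least with $\lambda(L_a)>c$, and let $b$ be least with $\mu(R_b)>1-c$. By admissibility, $(L_a,R_b)$ is not a null pair. So $\mathcal E$ contains some $(a',b')$ with $a'\le a$ and $b'\le b$, and hence $\xi_a+\zeta_b\le\omega$.

For uniform $c$, the indices $a$ and $b$ have laws $\pi$ and $\pi'$. Integrating gives $\ell(g,h)\le\omega+O(1)$. Together with (7), this is a contradiction. ∎

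**Lemma 7.** Let a group act linearly on a finite-dimensional Euclidean space. Let $\eta$ be a homomorphism from the group to $\mathbb R$, and let $z\ne0$. Suppose $f(g)=\log\|gz\|^2-\eta(g)$ is bounded below. Then some limit $z_\infty$ of vectors $gz/\|gz\|$ satisfies $\log\|gz_\infty\|^2\ge\eta(g)$ for all $g$, with equality at the identity.

*Proof.* Choose $g_k$ such that $f(g_k)\to\inf f$ and $z_k=g_kz/\|g_kz\|$ converges. For every $g$,
$$\log\|gz_k\|^2-\eta(g)=f(gg_k)-f(g_k)\ge\inf f-f(g_k).$$
Let $k\to\infty$. ∎

*Proof of Proposition 5.*

**1 ⇒ 3.** By the spectral theorem, the matrix can be written as $Y^*Y-Z^*Z$ with
$$YY^*=\Lambda,\qquad ZZ^*=M,\qquad YZ^*=0.$$
Split the columns by colour class: $Y=[Y_0\ \cdots\ Y_r]$ and $Z=[Z_0\ \cdots\ Z_r]$. The diagonal blocks of the matrix vanish, so $Y_j^*Y_j=Z_j^*Z_j$. Put $X_j=Y_jZ_j^*$. Then $X_0+\dots+X_r=0$.

Let $(L,R)$ be a null pair of $(X_1,\dots,X_r)$. It is then also null for $X_0$. Let $Q_j$ be the orthogonal projection onto $Y_j^*L$. Then $P_LY_j=P_LY_jQ_j$ and $P_RZ_jQ_j=0$. Hence
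$$\|P_LY_j\|^2+\|P_RZ_j\|^2\le\|Y_jQ_j\|^2+\|Z_j(I-Q_j)\|^2=\|Y_j\|^2 .$$
Summing over $j=0,\dots,r$ gives $\operatorname{tr}(P_L\Lambda)+\operatorname{tr}(P_RM)\le1$. Now apply (6).

**2 ⇒ 3.** If $P_LX_jP_R=0$, then $\|P_LX_j\|^2+\|X_jP_R\|^2\le\|X_j\|^2$. Sum over $j$ and apply (6).

**An admissible tuple can be taken real.** Complex conjugation of $L$ does not change $\lambda(L)$. So admissibility may be tested with the algebraic condition $y^TX_jz=0$ for all $y\in L$, $z\in R$.

For fixed dimensions, the pairs with $\lambda(L)+\mu(R)>1$ form a Zariski closed subset of a product of Grassmannians, because intersection dimensions are upper semicontinuous. Grassmannians are projective, so the non-admissible tuples form a Zariski closed set. If this set is proper, it misses some real tuple.

Assume from now on that $(X_1,\dots,X_r)$ is real and admissible.

**3 ⇒ 2.** By Lemma 6, we can apply Lemma 7 to the action $X_j\mapsto gX_jh^T$ with $\eta=\ell$. For the limit tuple, differentiating at the identity gives $\operatorname{tr}(D\sum_jX_jX_j^T)=\operatorname{tr}(D\Lambda)$ for every lower triangular $D$. Both $\sum_jX_jX_j^T$ and $\Lambda$ are symmetric, so they are equal. Likewise $\sum_jX_j^TX_j=M$.

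**3 ⇒ 1.** Put $X_0=-(X_1+\dots+X_r)$. Start from $Y_j=X_j$ and $Z_j=I_q$ for $0\le j\le r$. Let $\mathcal T_p\times\mathcal T_q\times GL_q(\mathbb R)^{r+1}$ act by
$$Y_j\mapsto gY_jT_j^{-1},\qquad Z_j\mapsto hZ_jT_j^T .$$
On the orbit we have $Y_jZ_j^T=gX_jh^T$. Therefore $\sum_jY_jZ_j^T=0$ on the orbit, and
$$\sum_j\big(\|Y_j\|^2+\|Z_j\|^2\big)\ge2\sum_j\|gX_jh^T\|\ge\Big(\sum_{j=1}^r\|gX_jh^T\|^2\Big)^{1/2}.$$
By Lemma 6, we can apply Lemma 7 with $\eta=\ell/2$. The limit tuple still satisfies the homogeneous equation $\sum_jY_jZ_j^T=0$. Differentiating at the identity in $g$, in $h$ and in each $T_j$ gives
$$\sum_jY_jY_j^T=\tfrac12\Lambda,\qquad\sum_jZ_jZ_j^T=\tfrac12M,\qquad Y_j^TY_j=Z_j^TZ_j .$$

Let $Y=[Y_0\ \cdots\ Y_r]$, $Z=[Z_0\ \cdots\ Z_r]$ and $A'=2(Y^TY-Z^TZ)$. The $r+1$ diagonal blocks of $A'$ vanish, so $A'$ is a real weighted adjacency matrix of a complete $(r+1)$-partite graph. Since $YZ^T=0$, the matrices $Y^TY$ and $Z^TZ$ have orthogonal ranges. Hence the nonzero eigenvalues of $A'$ are $\lambda$ and $-\mu$. ∎

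**Computation.** The least $r$ in (2) is the minimum rank of a bipartite quantum state with marginal spectra $\lambda$ and $\mu$, a quantity studied by Li and Poon [16]. It reduces to Horn's problem as follows.

Pad $\lambda$ and $\mu$ with zeros to length $n$. By the singular value decomposition, (2) is solvable if and only if there are nonincreasing $\beta^1,\dots,\beta^r\in\mathbb R_+^n$ such that each of $\lambda$ and $\mu$ is the spectrum of a sum of $r$ Hermitian matrices with spectra $\beta^1,\dots,\beta^r$.

By the honeycomb theorem of Knutson and Tao [17], the triples of spectra of Hermitian $n\times n$ matrices $B$, $C$, $B+C$ form the projection of an explicit polyhedral cone with $O(n^2)$ variables and constraints. Introduce variables for the spectra of the partial sums. Solvability of (2) then becomes a linear feasibility problem with $O(rn^2)$ variables and constraints. Only $r<n$ needs to be tested, since $\chi_{\rm sp}(A)\le n$. This completes the proof of Theorem 3(a). ∎

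## 6. Proof of Theorem 3(b) and (c)

**(b)** The ratio $\rho=\rho(A)$ depends only on the nonzero eigenvalues. So Theorem 2(a) gives $1+\rho\le\chi_{\rm sp}(A)$. The last inequality is $1+\lceil2\rho\rceil<2(1+\rho)$. By Proposition 5, it remains to find an admissible tuple of length $r=\lceil2\rho\rceil$. We keep the normalization $\sigma=1$.

*Step 1: a generic tuple.* We use the usual dimension count for general quiver representations (cf. [19]). Fix $s,t,a,b$. Consider triples consisting of an $a$-dimensional subspace $L'\subseteq F_s$, a $b$-dimensional subspace $R'\subseteq F_t$, and an $r$-tuple for which $(L',R')$ is null. After conjugating $L'$, these triples form a complex variety of dimension
$$a(s-a)+b(t-b)+r(pq-ab).$$
If this is less than $rpq$, a generic tuple occurs in no such triple. There are finitely many choices of $s,t,a,b$. So we can fix one tuple all of whose null pairs of this form satisfy
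$$rab\le a(s-a)+b(t-b).\tag{8}$$

Let $(L,R)$ be any null pair of this tuple. Put $a_s=\dim(L\cap F_s)$ and $b_t=\dim(R\cap F_t)$. Then (8) holds with $a=a_s$ and $b=b_t$ for all $s$ and $t$. We must show that $\lambda(L)+\mu(R)\le1$.

*Step 2: matching the two spectra.* For $c\in(0,1)$ define
$$s=s(c)=\#\{i:\lambda_i>u(c)\},\qquad t=t(c)=\#\{j:\mu_j>v(c)\}.$$
These are positive nondecreasing step functions. Outside finitely many points, $u'=-1/s$ and $v'=-1/t$. Since $u(1)=v(1)=0$, the definition of $\rho$ gives, for every $c_0\in[0,1]$,
$$\begin{aligned}\int_{c_0}^1\Big(\frac1s-\frac1{\rho t}\Big)dc&=u(c_0)-\frac{v(c_0)}\rho\ge0,\\ \int_{c_0}^1\Big(\frac1t-\frac1{\rho s}\Big)dc&=v(c_0)-\frac{u(c_0)}\rho\ge0.\end{aligned}\tag{9}$$

The set where $s(c)=i$ has length $i(\lambda_i-\lambda_{i+1})$, and similarly for $t$. So with $x(c)=a_s/s$ and $y(c)=b_t/t$,
$$\lambda(L)+\mu(R)=\int_0^1(x+y)\,dc.$$

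*Step 3: a quadratic inequality.* Put
$$f_L(c)=\frac{a_s(s-a_s)}s,\qquad f_R(c)=\frac{b_t(t-b_t)}t .$$
Both $a_s$ and $s-a_s$ are nondecreasing in $s$, and $ab/(a+b)$ is nondecreasing in each variable. Hence $f_L$ is a nonnegative nondecreasing step function. The same holds for $f_R$.

Dividing (8) by $st$ and using $r\ge2\rho$ gives $2\rho xy\le f_L/t+f_R/s$. Also $x(1-x)=f_L/s$ and $y(1-y)=f_R/t$. Therefore
$$\begin{aligned}(x+y)-(x+y)^2&=x(1-x)+y(1-y)-2xy\\&\ge f_L\cdot\Big(\frac1s-\frac1{\rho t}\Big)+f_R\cdot\Big(\frac1t-\frac1{\rho s}\Big).\end{aligned}$$

Outside finitely many points, $f_L$ and $f_R$ are nonnegative combinations of indicators of intervals $(c_0,1)$. By (9), the right side has nonnegative integral. By Cauchy–Schwarz,
$$\int_0^1(x+y)\,dc\ \ge\ \int_0^1(x+y)^2\,dc\ \ge\ \Big(\int_0^1(x+y)\,dc\Big)^2 .$$
Hence $\lambda(L)+\mu(R)\le1$, and the tuple is admissible.

**(c)** We use a form of Haemers's argument [9]. Let $G$ be the Kneser graph on the 2-subsets of an $m$-set, $m\ge5$, and let $A$ be its adjacency matrix. Then $\chi_f(G)=m/2$ and
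$$\lambda=\Big(\tbinom{m-2}2,\ 1^{[m(m-3)/2]}\Big),\qquad\mu=\big((m-3)^{[m-1]}\big).$$

Suppose (2) holds with $r<m-1$. Choose a unit vector $z\in\mathbb C^{m-1}$ annihilated by the first row of every $X_j$. By the first equation in (2), each $X_j$ with its first row deleted has operator norm at most 1. By the second equation,
$$m-3=\sum_j\|X_jz\|^2\le r.$$
So $r\ge m-3$ in all cases. Thus $\chi_{\rm sp}(A)\ge m-2$, and $\chi_{\rm sp}(A)/\chi_f(G)\ge2-4/m$, which tends to 2. ∎
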